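\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{K-stable blow ups of $\mathbb{P}^n$ along complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Calabi problem for general Fano blow ups of projective spaces along complete intersections of arbitrary multidegree.
\end{abstract}

\maketitle

Let $Z=\{f_1=\cdots=f_c=0\}\subset\mathbb{P}^n$ be a smooth complex complete intersection of hypersurfaces of degrees $d_1\leqslant\cdots\leqslant d_c$, where $2\leqslant c\leqslant n$.
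Let $X$ be the blow up of $\mathbb{P}^n$ along $Z$, let $E$ be the exceptional divisor, and let $H$ be the pull back of a hyperplane.
Put $N=n+1$ and $m=N-c$. Then
$$
-K_X\sim NH-(c-1)E.
$$
The divisor $d_cH-E$ is base point free, and it is trivial on the proper transform of $\{f_1=\cdots=f_{c-1}=0\}$. Hence
$$
X\ \text{is a Fano manifold}\iff (c-1)d_c<N.
$$
We assume this inequality throughout.

For $n=3$, this construction gives seven of the $105$ families of smooth Fano threefolds.
The bidegrees $(3,3)$, $(2,3)$, $(2,2)$ give the families 2.4, 2.15, 2.25.
Their general members are K-stable by \cite{Book}, and so are all their smooth members \cite{Book,CDF,DGV}.
The other four families have $d_1=1$, and their members are K-unstable \cite{Book}.
In arbitrary dimension, Campo, DeVleming and Duarte Guerreiro recently proved that a general Fano complete intersection is K-polystable \cite{CDG}.
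For blow ups, the answer has to depend on the multidegree.
In this note we determine it for all $n$ and all $d_1,\ldots,d_c$.

The answer is given by one rational number. Consider the polytope
$$
\Pi=\Big\{(\alpha_1,\ldots,\alpha_c)\in\mathbb{R}_{\geqslant 0}^c\ \Big\vert\ \sum\alpha_i\geqslant c-1,\ \sum d_i\alpha_i\leqslant N\Big\},
$$
and set
$$
a_i=\frac{\int_\Pi\alpha_i\big(N-\sum d_j\alpha_j\big)^{n-c}d\alpha}{\int_\Pi\big(N-\sum d_j\alpha_j\big)^{n-c}d\alpha}.
$$

\begin{example}
Let $I=(f_1,\ldots,f_c)$. The space $H^0(X,-kK_X)$ is the part of degree $kN$ of the ideal $I^{k(c-1)}$.
It has a basis that consists of products $f_1^{k_1}\cdots f_c^{k_c}h$, where $\sum k_i\geqslant k(c-1)$, and $h$ runs through lifts of a basis of the coordinate ring of $Z$ in degree $kN-\sum d_ik_i$.
The average of $k_1/k$ over this basis tends to $a_1$.
Thus, if $F$ is a component of the proper transform of $\{f_1=0\}$, then
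$$
\beta(F)=A_X(F)-S_X(F)\leqslant 1-a_1.
$$
So $X$ is K-unstable if $a_1>1$, and it is not K-stable if $a_1=1$.
\end{example}

For general $Z$, there is no other obstruction.

\begin{theorem}
The following assertions hold.
\begin{itemize}
\item If $a_1<1$, then $X$ is K-stable for general $Z$.
\item If $a_1=1$, then $X$ is K-semistable for general $Z$, but it is never K-polystable.
\item If $a_1>1$, then $X$ is K-unstable for every $Z$.
\end{itemize}
\end{theorem}

Hence a general $X$ carries a K\"ahler--Einstein metric if and only if $a_1<1$.
We do not decide whether all smooth members of such a family carry one.
In codimension two, the criterion does not depend on $n$.

\begin{corollary}
Let $c=2$. If $d_1\geqslant 2$ and $d_2<2d_1$, then $X$ is K-stable for general $Z$.
Otherwise, $X$ is K-unstable for every $Z$.
\end{corollary}

We derive Corollary at the end of the note.
To prove Theorem, we write a special $X$ as an abelian cover of a toric variety, and we split the branch divisor into a convex combination of boundaries that specialize to Fermat ones.
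Passing to such quotients goes back to \cite{AGP}, see also \cite{LiuZhu,Zhuang}, and convex combinations of toric boundaries were used by Fujita for hyperplane arrangements \cite{Fujita}.
When the degrees $d_i$ are different, one Fermat specialization is not enough, because the $i$-th equation would need a fractional number of variables.
We round these numbers in all possible ways, and then use K-moduli to get from semistability to stability.

We need the following facts about log Fano pairs. The book \cite{Xu} is a general reference for them and for the terminology.
\begin{enumerate}
\item[(A)] A pair is K-semistable (respectively, K-stable) if and only if $\beta(F)\geqslant 0$ (respectively, $\beta(F)>0$) for every prime divisor $F$ over it.
It is K-stable if and only if it is K-polystable and has finite automorphism group.
\item[(B)] Over a K-semistable pair, every $F$ with $\beta(F)=0$ induces a special test configuration with K-semistable central fiber \cite{BLZ}.
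The pair is K-polystable if and only if all these test configurations are products.
\item[(C)] K-semistability and K-polystability are preserved in both directions by finite crepant Galois morphisms \cite{LiuZhu,Zhuang}.
\item[(D)] K-semistability and K-stability are open in $\mathbb{Q}$-Gorenstein families \cite{BLX,LXZ}.
\item[(E)] K-semistable pairs with fixed dimension, volume and denominator of the coefficients form an Artin stack of finite type. It has a good moduli space, and its closed points are the K-polystable pairs \cite{ABHX,Xu}.
\item[(F)] A toric pair is K-polystable if $\beta$ vanishes on all toric valuations \cite{BB}.
\end{enumerate}

We start with the numbers $a_i$. Define $\theta$ by $m\theta=N-\sum d_ia_i$.

\begin{claim}
One has $a_1\geqslant\cdots\geqslant a_c$. Moreover, $d_ia_i>1$ for every $i$, and $0<\theta<1$.
\end{claim}

\begin{proof}
Let $i<j$ and $\alpha_i<\alpha_j$. Swapping $\alpha_i$ and $\alpha_j$ preserves $\sum\alpha_l$ and does not decrease $N-\sum d_l\alpha_l$. This gives $a_i\geqslant a_j$.

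Let $\xi_1,\ldots,\xi_N$ be independent exponential random variables of mean $1$, and let $\xi$ be their sum.
The vector $(\xi_1,\ldots,\xi_N)/\xi$ is uniformly distributed on the standard simplex, and it is independent of $\xi$.
Put $\alpha_i=N\xi_i/(d_i\xi)$ for $i\leqslant c$. The condition $\alpha\in\Pi$ is the event
$$
\sum_{i\leqslant c}\Big(\frac{N}{d_i}-c+1\Big)\xi_i\geqslant(c-1)\sum_{j>c}\xi_j.
$$
Since $\xi$ has mean $N$, the number $d_ia_i$ is the mean of $\xi_i$ conditioned on this event.
The coefficients on the left are positive, because $X$ is Fano.
So the probability of the event, given $\xi_i$, is a strictly increasing function of $\xi_i$, and hence $d_ia_i>1$.
Then $m\theta<N-c=m$. The inequality $\theta>0$ is clear.
\end{proof}

The last assertion of Theorem follows from Example, so from here on we assume that $a_1\leqslant 1$.
By Claim, we then have $a_i\leqslant 1$ and $d_i\geqslant 2$ for all $i$.
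If $m=1$, the Fano condition forces $n=c=d_1=d_2=2$.
In this case $a_1\leqslant\frac{3}{4}$, and $X$ is the quintic del Pezzo surface, which is K-stable \cite{Tian}.
Thus, we may assume that $m\geqslant 2$.
Then $\Aut(\mathbb{P}^n,Z)$ is finite by \cite{Benoist}, so that $\Aut(X)$ is finite as well.
In particular, $X$ is not K-polystable when $a_1=1$, by Example and (A).
In view of (D), it remains to find one smooth $Z$ such that $X$ is K-semistable, and is K-polystable if $a_1<1$.

We will work with the following toric varieties.
For positive integers $e_1,\ldots,e_m$, let
$$
T=\mathbb{C}[z_1,\ldots,z_c,y_1,\ldots,y_m],\qquad \deg z_i=d_i,\quad \deg y_j=e_j,
$$
and let $J=(z_1,\ldots,z_c)\subset T$.
Let $W$ be the blow up of $\mathrm{Spec}(T)\setminus\{0\}$ along $J$.
The grading gives an action of $\mathbb{G}_m$ on $W$ with finite stabilizers, and $Y_T=W/\mathbb{G}_m$ is a projective toric variety of dimension $n$.
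By a \emph{boundary} we mean an effective $\mathbb{Q}$-divisor $\Delta=\sum\gamma_l\{h_l=0\}$ on $\mathrm{Spec}(T)$, where the $h_l$ are homogeneous and
$$
\sum\gamma_l\deg h_l=\sum d_i+\sum e_j-N.
$$
A boundary $\Delta$ determines an effective $\mathbb{Q}$-divisor on $Y_T$ such that the log canonical divisor of the resulting pair pulls back to the sum of $K_W$ and the total transform of $\Delta$. This includes the usual contribution of the branch divisor of $W\to Y_T$.
We denote this pair by $(Y_T,\Delta)$.
Its log anticanonical divisor is ample, because $(c-1)d_c<N$.
For sufficiently divisible $k$, the sections of its $k$-th multiple form the part $V_k$ of degree $kN$ of the ideal $J^{k(c-1)}$.
Note that $V_k$ does not depend on $\Delta$.

Let $F$ be a prime divisor over $Y_T$.
The valuation $\mathrm{ord}_F$ extends to a $\mathbb{G}_m$-invariant valuation $u$ of $T$ with rational values, which is unique up to adding a multiple of the degree.
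If we choose $u$ to be positive on the variables, then
\begin{equation}
\label{equation:beta}\tag{$\bigstar$}
\beta_\Delta(F)=A(u)-u(\Delta)-S(u).
\end{equation}
Here $A(u)$ is the log discrepancy over the affine space $\mathrm{Spec}(T)$, and $S(u)$ is the limit of the averages of $u/k$ over bases of $V_k$ compatible with $u$.
Indeed, the discrepancy $c-1$ of the exceptional divisor of $W$ cancels against the fixed part of $V_k$.
Thus, for any two boundaries $\Delta$, $\Delta^\prime$ and any extension $u$, we have
\begin{equation}
\label{equation:difference}\tag{$\blacklozenge$}
\beta_\Delta(F)-\beta_{\Delta^\prime}(F)=u(\Delta^\prime)-u(\Delta).
\end{equation}

\begin{remark}
The exponents of the monomials in $V_k$, divided by $k$, fill the polytope
$$
\Big\{(\alpha,\eta)\in\mathbb{R}_{\geqslant 0}^c\times\mathbb{R}^m_{\geqslant 0}\ \Big\vert\ \sum\alpha_i\geqslant c-1,\ \sum d_i\alpha_i+\sum e_j\eta_j=N\Big\},
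$$
whose barycenter is $(a_1,\ldots,a_c,\theta/e_1,\ldots,\theta/e_m)$. Put
$$
\Delta^{\mathrm{tor}}=\sum_{i=1}^c(1-a_i)\{z_i=0\}+\sum_{j=1}^m\Big(1-\frac{\theta}{e_j}\Big)\{y_j=0\}.
$$
This is a boundary, and \eqref{equation:beta} vanishes for it on every monomial valuation.
So $(Y_T,\Delta^{\mathrm{tor}})$ is klt, and it is K-polystable by (F).
If $a_1<1$, then every toric prime divisor of $Y_T$ has positive coefficient in this pair.
In this case the connected automorphism group of the pair is the torus, and (B) shows that $\beta_{\Delta^{\mathrm{tor}}}(F)=0$ only if $u$ is monomial.
All this holds in any system of homogeneous coordinates of $T$ in which the first $c$ coordinates have degrees $d_1,\ldots,d_c$ and generate $J$.
\end{remark}

Now we choose $Z$. Let $t_1,\ldots,t_c,x_1,\ldots,x_m$ be coordinates on $\mathbb{P}^n$, and let
$$
f_i=t_i^{d_i}+g_i(x_1,\ldots,x_m),
$$
where $g=(g_1,\ldots,g_c)$ is a general tuple of forms of degrees $d_1,\ldots,d_c$.
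The hypersurfaces $\{g_i=0\}\subset\mathbb{P}^{m-1}$ have simple normal crossings, so $Z$ is smooth.
The group $\mumu_{d_1}\times\cdots\times\mumu_{d_c}$ acts on the coordinates $t_i$, and its ring of invariants is
$$
R=\mathbb{C}[z_1,\ldots,z_c,x_1,\ldots,x_m],\qquad z_i=f_i.
$$
Write $Y=Y_R$. We get a finite crepant Galois morphism $X\to(Y,\Delta(g))$, where
$$
\Delta(g)=\sum_{i=1}^c\Big(1-\frac{1}{d_i}\Big)\{z_i=g_i\}.
$$

To split this boundary, we put
$$
\ell_i=\frac{d_ia_i-1}{1-\theta}.
$$
Then $\ell_i>0$ by Claim, and $\sum\ell_i=m$ by the definition of $\theta$.
For every vector $k=(k_1,\ldots,k_c)$ of non-negative rational numbers with $\sum k_i=m$, and every tuple $g$, we have a boundary
$$
\Delta_k(g)=\sum_{i=1}^c\Big(1-a_i+\frac{k_i(1-\theta)}{d_i}\Big)\{z_i=g_i\}.
$$
It depends affinely on $k$, and $\Delta_\ell(g)=\Delta(g)$.
We say that $k$ is a \emph{rounding} if $k_i\in\{\lfloor\ell_i\rfloor,\lceil\ell_i\rceil\}$ for every $i$, and $\sum k_i=m$.
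The slice of the box $\prod[\lfloor\ell_i\rfloor,\lceil\ell_i\rceil]$ by the hyperplane $\sum k_i=m$ has integral vertices.
Therefore, the vector $\ell$ is a convex combination of roundings.

\begin{lemma}
Let $k$ be a rounding. Rename the variables $x_1,\ldots,x_m$ as $x_{ij}$, where $1\leqslant i\leqslant c$ and $1\leqslant j\leqslant k_i$, and put
$$
g_i^0=x_{i1}^{d_i}+\cdots+x_{ik_i}^{d_i},
$$
so that $g_i^0=0$ if $k_i=0$.
Then $(Y,\Delta_k(g^0))$ is a K-semistable log Fano pair. If $a_1<1$, it is K-polystable.
\end{lemma}

\begin{proof}
Let $y_{ij}=x_{ij}^{d_i}$, let $T=\mathbb{C}[z_i,y_{ij}]\subset R$, and put $y_{i0}=z_i-g_i^0\in T$. Then
$$
z_i=y_{i0}+y_{i1}+\cdots+y_{ik_i}.
$$
There is a finite crepant Galois morphism $(Y,\Delta_k(g^0))\to(Y_T,\Delta)$, where
$$
\Delta=\sum_{i=1}^c\sum_{j=0}^{k_i}\gamma_{ij}\{y_{ij}=0\},
$$
with $\gamma_{i0}=1-a_i+k_i(1-\theta)/d_i$ and $\gamma_{ij}=1-1/d_i$ for $j\geqslant 1$.
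By (C), it is enough to prove the assertion for $(Y_T,\Delta)$.
Put $\lambda_i=1-\theta/d_i$. Since $\theta<1$ and $k_i<\ell_i+1$, we have
$$
\gamma_{ij}<\lambda_i\ \text{ for all } j,\qquad\text{and}\qquad\sum_{j=0}^{k_i}\gamma_{ij}=1-a_i+k_i\lambda_i.
$$
We will use only these two properties of the coefficients, and they are symmetric in $j=0,\ldots,k_i$.

Let $F$ be a prime divisor over $Y_T$, and let $u$ be an extension of $\mathrm{ord}_F$.
After renumbering, we may assume that $u(y_{i0})\leqslant u(y_{ij})$ for all $i$ and $j$. Then $u(y_{i0})\leqslant u(z_i)$ too.
The elements $z_i$ and $y_{ij}$ with $j\geqslant 1$ are still homogeneous coordinates of $T$.
Let $\Delta^{\mathrm{tor}}$ be the boundary from Remark in these coordinates. Then \eqref{equation:difference} gives
\begin{multline*}
\beta_\Delta(F)=\beta_{\Delta^{\mathrm{tor}}}(F)+\sum_{i=1}^c(1-a_i)\big(u(z_i)-u(y_{i0})\big)\\
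+\sum_{i=1}^c\sum_{j=1}^{k_i}(\lambda_i-\gamma_{ij})\big(u(y_{ij})-u(y_{i0})\big).
\end{multline*}
Every term on the right is non-negative. Hence $(Y_T,\Delta)$ is klt and K-semistable.

Suppose that $a_1<1$ and $\beta_\Delta(F)=0$.
Then $u$ is monomial by Remark, and $u(z_i)=u(y_{i0})=\cdots=u(y_{ik_i})$ for every $i$.
So $F$ is induced by a one-parameter subgroup that scales $z_i,y_{i0},\ldots,y_{ik_i}$ with the same weight.
This subgroup preserves $\Delta$, so that $(Y_T,\Delta)$ is K-polystable by (B).
\end{proof}

The tuple $g^0$ depends on the rounding, so we have to move to a general tuple $g$.
K-polystability is not an open condition, but the following consequence of it survives.

\begin{proposition}
Let $k$ be a rounding, and let $g$ be general. Then $(Y,\Delta_k(g))$ is K-semistable.
If $a_1<1$, then every prime divisor $F$ over $Y$ with $\beta_{\Delta_k(g)}(F)=0$ is induced by a one-parameter subgroup of $\Aut(Y)$.
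\end{proposition}

\begin{proof}
By Lemma and (D), the pair $(Y,\Delta_k(g))$ is a K-semistable log Fano pair for all $g$ in an open neighborhood $U$ of $g^0$.
This proves the first assertion, and gives a morphism from $U$ to a stack $\mathcal{M}$ as in (E).
Let $\pi\colon\mathcal{M}\to M$ be the good moduli space.

Suppose that $a_1<1$. Let $\mathcal{M}^\prime\subset\mathcal{M}$ be the locus of pairs $(Y^\prime,\Delta^\prime)$ such that
$$
\dim\Aut(Y^\prime)>\dim\Aut(Y).
$$
Embed all pairs in $\mathcal{M}$ by a fixed sufficiently divisible multiple of their log anticanonical divisors.
Since $\mathrm{Pic}(Y^\prime)$ is discrete, $\dim\Aut(Y^\prime)$ is the dimension of the stabilizer of the Hilbert point of $Y^\prime$.
This dimension is upper semicontinuous, so $\mathcal{M}^\prime$ is closed.
By Lemma, the pair $(Y,\Delta_k(g^0))$ is a closed point of $\mathcal{M}$, and it does not lie in $\mathcal{M}^\prime$.
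A good moduli space morphism maps disjoint closed sets to disjoint closed sets.
Therefore, after shrinking $U$ around $g^0$, we may assume that the image of $U$ in $M$ does not meet $\pi(\mathcal{M}^\prime)$.

Let $g\in U$ and $\beta_{\Delta_k(g)}(F)=0$.
By (B), the divisor $F$ induces a test configuration with a K-semistable central fiber $(Y_0,\Delta_0)$.
This pair has the same image in $M$ as $(Y,\Delta_k(g))$, so that $\dim\Aut(Y_0)\leqslant\dim\Aut(Y)$.
The Hilbert point of $Y_0$ lies in the closure of the orbit of the Hilbert point of $Y$, and the orbits in the boundary have smaller dimension.
Hence $Y_0\cong Y$ as polarized varieties.
A test configuration whose central fiber is isomorphic to its general fiber is a product.
Thus, if we forget the boundary, our test configuration comes from a one-parameter subgroup of $\Aut(Y)$.
\end{proof}

There are finitely many roundings, so we may assume that $g$ satisfies Proposition for all of them.
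By \eqref{equation:beta}, the number $\beta_{\Delta(g)}(F)$ is a convex combination of the numbers $\beta_{\Delta_k(g)}(F)$, where $k$ runs through the roundings.
Hence $(Y,\Delta(g))$ is K-semistable, and $X$ is K-semistable by (C). This settles the case $a_1=1$.

Let $a_1<1$, and suppose that $X$ is not K-polystable.
By (A) and (C), there is a prime divisor $F$ over $Y$ with $\beta_{\Delta(g)}(F)=0$.
Then $\beta_{\Delta_k(g)}(F)=0$ for some rounding $k$, so $F$ is induced by a one-parameter subgroup of $\Aut(Y)$.
This subgroup descends to $\mathrm{Proj}(R)=\mathbb{P}(d_1,\ldots,d_c,1,\ldots,1)$ and preserves the center of the blow up.
Since $m\geqslant 2$, this weighted projective space is well formed.
So a multiple of our subgroup lifts to an action of $\mathbb{G}_m$ on the graded ring $R$ that preserves $J$.

Choose eigenvectors $z_1^\prime,\ldots,z_c^\prime$ of degrees $d_1,\ldots,d_c$ that generate $J$, and eigenvectors $x_1^\prime,\ldots,x_m^\prime$ that form a basis in degree one.
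Since all $d_i\geqslant 2$, the $x_j^\prime$ are linear forms in $x_1,\ldots,x_m$.
We have $R=\mathbb{C}[z^\prime,x^\prime]$, and $\mathrm{ord}_F$ extends to a valuation $u$ that is monomial in these coordinates.
Adding a multiple of the degree, we may assume that
$$
u(x_1^\prime)+\cdots+u(x_m^\prime)=0.
$$
In each degree, the coefficients of the variables $z_l^\prime$ in the elements $z_i$ form an invertible matrix.
Thus, renumbering the $z_l^\prime$ of equal degree, we may assume that the monomial $z_i^\prime$ occurs in $z_i$. Then $u(z_i)\leqslant u(z_i^\prime)$.
Further, the polynomials $z_i\in J$ and $g_i\in\mathbb{C}[x^\prime]$ have no monomials in common, so that
$$
v_i:=u(z_i-g_i)=\min\big\{u(z_i),u(g_i)\big\}.
$$
Smooth hypersurfaces of degree at least $2$ are GIT semistable \cite[Chapter~4, \S~2]{GIT}. This gives $v_i\leqslant u(g_i)\leqslant 0$.

Now we apply \eqref{equation:difference} to $\Delta(g)=\Delta_\ell(g)$ and to the boundary $\Delta^{\mathrm{tor}}$ in the coordinates $z^\prime$, $x^\prime$.
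Since $\beta_{\Delta^{\mathrm{tor}}}(F)=0$, we get
$$
0=\beta_{\Delta(g)}(F)=\sum_{i=1}^c(1-a_i)\big(u(z_i^\prime)-v_i\big)+\sum_{i=1}^c\frac{\ell_i(1-\theta)}{d_i}(-v_i).
$$
All terms here are non-negative, and all the numbers $1-a_i$ and $\ell_i(1-\theta)$ are positive.
Hence $u(z_i^\prime)=u(g_i)=0$ for every $i$.
As $u$ is not trivial, the weights $r_j=u(x_j^\prime)$ are not all zero.
If $d_c\geqslant 3$, this is impossible, because the smooth hypersurface $\{g_c=0\}$ is GIT stable \cite[Chapter~4, \S~2]{GIT}.

So $g_1$ and $g_2$ are quadrics, and they contain a monomial $x_j^\prime x_l^\prime$ only if $r_j+r_l\geqslant 0$.
Since $g_1$ is non-degenerate, there is a permutation $\sigma$ such that $r_j+r_{\sigma(j)}\geqslant 0$ for all $j$.
These inequalities are equalities, because $\sum r_j=0$.
Thus, if $r>0$ is the largest weight, then $-r$ is the smallest one, and both have the same multiplicity.
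Let $L\subset\mathbb{C}^m$ be the subspace on which all $x_j^\prime$ with $r_j\ne-r$ vanish, and let $L^\prime$ be the span of the $x_j^\prime$ with $r_j=r$.
Both quadrics vanish on $L$, and their differentials give linear maps $L\to L^\prime$.
Since $\dim L=\dim L^\prime$, some non-trivial linear combination of these two maps has a kernel.
Then the quadrics $\{g_1=0\}$ and $\{g_2=0\}$ have a common point at which they are not transversal, which contradicts the generality of $g$.

Therefore $X$ is K-polystable when $a_1<1$, and Theorem is proved.

\begin{proof}[Proof of Corollary]
Write $p=d_1$ and $q=d_2$. If $p=1$, then $a_1>1$ by Claim, so we assume that $p\geqslant 2$.

Suppose first that $p=q$. Then $t=\alpha_1+\alpha_2-1$ is distributed on $[0,(N-p)/p]$ with density proportional to $(1+t)(N-p-pt)^{N-3}$, and its mean is $2a_1-1$.
So $a_1<1$ if and only if
$$
\int_0^{\frac{N-p}{p}}(t^2-1)(N-p-pt)^{N-3}dt<0.
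$$
This is equivalent to $2(N-p)^2<p^2N(N-1)$, which holds.

Suppose now that $s=q-p$ is positive. For every integer $r\geqslant 0$, integrating first along the segments $\alpha_1+\alpha_2=\mathrm{const}$, we get
$$
I_r:=\int_\Pi(N-p\alpha_1-q\alpha_2)^rd\alpha=\frac{1}{s(r+1)(r+2)}\Bigg(\frac{(N-p)^{r+2}}{p}-\frac{(N-q)^{r+2}}{q}\Bigg).
$$
Moreover, we have $(N-2)I_{N-3}\,a_1=-\partial I_{N-2}/\partial p$, where $q$ is kept fixed. This gives
$$
N(N-1)(N-2)s^2I_{N-3}(1-a_1)=P-Q,
$$
where
$$
P=\frac{(p-s)(N-p)^N}{p^2},\qquad Q=\frac{(N-q+Ns)(N-q)^{N-1}}{q}.
$$
If $q\geqslant 2p$, then $P\leqslant 0<Q$, so that $a_1>1$.

Finally, let $q<2p$, so that $p\geqslant s+1$. Put $y=N-q>0$. Then $N=(y+s)+p$, and
$$
\frac{(N-p)^N}{(N-q)^{N-1}}=y\Big(1+\frac{s}{y}\Big)^{y+s}\Big(1+\frac{s}{y}\Big)^{p}\geqslant\exp(s)\,(y+ps).
$$
On the other hand, $N-q+Ns=(s+1)y+qs\leqslant(s+1)(y+ps)$. Hence
$$
\frac{P}{Q}\geqslant\Big(1-\frac{s^2}{p^2}\Big)\frac{\exp(s)}{s+1}\geqslant\frac{(2s+1)\exp(s)}{(s+1)^3}.
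$$
The right hand side increases for $s\geqslant 1$, and its value at $s=1$ is $3\exp(1)/8>1$.
Thus $a_1<1$, and Corollary follows from Theorem.
\end{proof}

\end{document}
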